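\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{\Large An Approximation Scheme for Minimizing Active Processor Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the active time problem of Chang, Gabow and Khuller. Each of $n$ jobs
has an integer length and a window in which it must run, and may be preempted
at integer times. A machine runs up to $B$ jobs per timeslot, and we wish to
finish all jobs using as few slots as possible. Chang, Gabow and Khuller solved
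the problem exactly for unit length jobs and for $B=2$. In general it is
$NP$-hard, and the best approximation ratio known has been $2$, or $9/5$ for
nested windows. We give a deterministic polynomial time approximation scheme for
arbitrary lengths, windows and $B$. The exponent in its running time is
polynomial in $1/\eps$. We also show that the problem is $W[1]$-hard when
parameterized by the number of active slots. So the exponent must depend on
$\eps$ unless $FPT=W[1]$, and under the Exponential Time Hypothesis it must grow
polynomially in $1/\eps$.
\end{abstract}

\section{Introduction}

Many devices draw about the same power whether they are lightly or fully loaded.
A scheduler saves energy on such a device by gathering work into a few busy
periods and switching off in between. Chang, Gabow and Khuller \cite{CGK}
captured this in the \emph{active time} model.

Formally, time is divided into unit slots. There are $n$ jobs, and job $j$ has a
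positive integer length $\ell_j$ and a window $W_j$, the interval of slots
between its release time and its deadline. A schedule assigns each job $j$ to
$\ell_j$ distinct slots of $W_j$, with at most $B$ jobs in any slot. A slot is
\emph{active} if it receives a job, and $\OPT$ is the least possible number of
active slots. The capacity $B$ is part of the input. Infeasibility is detected by
a flow computation, so we assume that a schedule exists.

For unit length jobs, the Lazy Activation algorithm of \cite{CGK} finds an
optimal schedule. For arbitrary lengths the problem is $NP$-hard \cite{SP}, and
three different algorithms achieve ratio $2$ \cite{CKM,KK,CW}. Saha and Purohit
\cite{SP} ask whether $2$ is best possible. We show that the restriction to unit
lengths can be removed at the price of a factor of only $1+\eps$.

Our algorithm is a dynamic program that builds solutions for long intervals of
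time from solutions for shorter ones. The difficulty is that many jobs may be
processed partly inside an interval and partly outside it, while a polynomial
table can record only $O(\log n)$ bits about them. These jobs are of two kinds.
Those whose windows contain the whole interval see it only through one concave
function, which we round to a logarithmic number of bits. The others have one
end of their window in the interval. We show that some near-optimal schedule
divides all of them according to a rule that also takes a logarithmic number of
bits. Rounding errors are paid for by activating extra slots. This needs care,
since a slot cannot be activated twice and an optimal schedule may leave no idle
slot where one is wanted.

\medskip\noindent
{\bf Main Results:}
\begin{enumerate}
\item For every $0<\eps\le 1/2$, a schedule with at most $(1+\eps)\OPT$ active
slots can be found deterministically in time $(n/\eps)^{O(\eps^{-13})}$, plus a
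polynomial in the length of the input. Lengths, release times and deadlines may
be given in binary (Theorem~\ref{thm:ptas}; Sections~\ref{sec:alg}
and~\ref{sec:structure}).

\item Deciding whether $K$ active slots suffice is $W[1]$-hard with parameter
$K$. Hence no approximation scheme runs in time $f(\eps)s^{O(1)}$ on inputs of
length $s$ unless $FPT=W[1]$. Under the Exponential Time Hypothesis (ETH), none
runs in time $f(\eps)s^{o(\eps^{-1/4})}$. So the first result is best possible
up to the degree of the polynomial in its exponent (Section~\ref{sec:hard}).
\end{enumerate}

\subsection{Related Work}

Besides treating unit jobs, Chang, Gabow and Khuller \cite{CGK} solve the case
$B=2$ for arbitrary lengths by matching techniques. They also give a linear
program for the version in which preemption is allowed at any real time.

Chang, Khuller and Mukherjee \cite{CKM} show that every minimal feasible set of
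slots is a $3$-approximation, and obtain ratio $2$ by rounding the natural linear
program, whose integrality gap is $2$. Kumar and Khuller \cite{KK} match this
ratio with a greedy algorithm, and C\u{a}linescu and Wang \cite{CW} with another
rounding algorithm. Cao et al.\ \cite{Cao} use a stronger linear program to obtain
ratio $9/5$ when the windows are nested. To our knowledge these were the best
ratios known; see the recent account in \cite{AH}. Our scheme improves on both.

Saha and Purohit \cite{SP} prove $NP$-completeness, and Cao et al.\ \cite{Cao}
prove it for nested windows. Our hardness proof extends the construction of
\cite{SP} from Boolean variables to variables with large domains. The jobs that
copy a variable, and the counting argument that forces the copies to agree, are
adapted from their paper.

Albers and van der Heijden \cite{AH} maximize weighted throughput with a budget
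of $K$ active slots. For nested windows they give an exact dynamic program over
capacity profiles, with running time $f(K,B)n^{O(1)}$. We also use capacity
profiles, but must round them, since neither $K$ nor $B$ is bounded. Rounded
profiles are familiar from unsplittable flow on a path \cite{BCES,HMW}, and
keeping one partial solution per rounded state goes back at least to Ibarra and
Kim \cite{IK}.

In the related \emph{busy time} problem, jobs run without preemption on an
unlimited supply of machines. We refer to Chau and Li \cite{CL} for a survey of
both models.

\section{Fractional Schedules}
\label{sec:frac}

An \emph{interval} is a set of consecutive slots. We write
$(z,z']=\{z+1,\dots,z'\}$ and $x^+=\max\{x,0\}$. A \emph{demand vector} $q$ gives
a real number $q_j\ge0$ to each job. A \emph{fractional schedule} for $q$ on a set
$X$ of slots consists of numbers $y_{jt}\in[0,1]$, zero unless $t\in X\cap W_j$,
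such that $\sum_t y_{jt}=q_j$ for each job and $\sum_j y_{jt}\le B$ for each slot.
If one exists we say that $X$ \emph{supports} $q$. We write
$y_j(S)=\sum_{t\in S}y_{jt}$.

The first lemma is the max-flow min-cut theorem for the usual network of jobs and
slots \cite{Horn}.

\begin{lemma}\label{lem:flow}
Let nonnegative demands $q_j$, rate limits $u_{jt}$ and capacities $c_t$ be given,
for $t\in X$. There are numbers $0\le y_{jt}\le u_{jt}$ with $\sum_t y_{jt}=q_j$
and $\sum_j y_{jt}\le c_t$ if and only if
\[
\sum_j\Bigl(q_j-\sum_{t\in X\setminus S}u_{jt}\Bigr)^+\le\sum_{t\in S}c_t
\qquad\text{for all }S\subseteq X .
\]
If the data are integers, $y$ can be chosen integral.
\end{lemma}

In particular, $X$ supports $q$ if and only if
\begin{equation}\label{eq:cut}
\Phi(S):=\sum_j\bigl(q_j-|(W_j\cap X)\setminus S|\bigr)^+\le B|S|
\qquad\text{for all }S\subseteq X .
\end{equation}
By integrality, our problem is to find a smallest set supporting $\ell=(\ell_j)$.

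We will repeatedly use the following standard covering property of intervals.

\begin{lemma}\label{lem:cover}
Let $X,Y$ be sets of slots, and let $U$ be the union of finitely many intervals
$I$, each satisfying $|X\cap I|\le\alpha|Y\cap I|$. Then
$|X\cap U|\le2\alpha|Y\cap U|$.
\end{lemma}

\begin{proof}
Take a minimal subfamily with union $U$. If three intervals share a slot, one lies
in the union of the other two. So the subfamily covers each slot at most twice.
Add its inequalities.
\end{proof}

The next lemma is a version for real demands of the bound on minimal solutions in
\cite{CKM}.

\begin{lemma}\label{lem:minimal}
If $X$ is an inclusionwise minimal set supporting $q$ and $Y$ is any set
supporting $q$, then $|X|\le6|Y|$.
\end{lemma}

\begin{proof}
Fix $t\in X$ and let $X'=X\setminus\{t\}$. Some $S\subseteq X'$ violates
\eqref{eq:cut} for $X'$. Consider only the jobs with a positive term in that
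inequality, and split the union of their windows into maximal intervals. For one
of these intervals $U$, the terms of the jobs inside $U$ add up to more than
$B|S\cap U|$. We have $t\in U$, since otherwise $S\cap U$ would violate
\eqref{eq:cut} for $X$.

The jobs inside $U$ have total demand at most $B|Y\cap U|$, so
$|S\cap U|\le|Y\cap U|$. Each of them satisfies
$|(W_j\cap X')\setminus S|<q_j\le|W_j\cap Y|$, and hence
$|(W_j\cap X)\setminus S|\le|W_j\cap Y|$. Lemma~\ref{lem:cover} gives
$|(U\cap X)\setminus S|\le2|Y\cap U|$. Thus every slot of $X$ lies in an interval
$U$ with $|X\cap U|\le3|Y\cap U|$. Apply Lemma~\ref{lem:cover} once more.
\end{proof}

From now on $k=\lceil240/\eps\rceil$.

\begin{lemma}\label{lem:horizon}
In polynomial time we can either find a schedule with at most $(1+1/k)\OPT$ active
slots, or delete all but at most $4n^2(k+1)$ slots without changing $\OPT$.
\end{lemma}

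\begin{proof}
Release times and deadlines divide the relevant slots into fewer than $2n$
segments $I_i$. As in \cite{CGK}, minimize $\sum_i x_i$ subject to
$0\le x_i\le|I_i|$, $0\le y_{ij}\le x_i$, $\sum_j y_{ij}\le Bx_i$ and
$\sum_i y_{ij}=\ell_j$, where $y_{ij}=0$ unless $I_i\subseteq W_j$. The optimal
value $\lambda$ is at most $\OPT$. Round each $x_i$ up. By flow integrality the
$y_{ij}$ can now be chosen integral, and the wrap-around rule \cite{McN} in each
segment gives a compactly described schedule with at most $\lambda+2n$ active
slots. If $\lambda\ge2nk$ we are done. Otherwise $\OPT\le2n(k+1)$. The slots of a
segment are interchangeable, so we need to keep at most that many from each
segment.
\end{proof}

Adding unused slots if necessary, we may therefore assume that the slots are
$1,\dots,T$, where $T=2^h$ is the least power of two that is at least
$4n^2(k+1)$. Put $H=h+1$. We may also assume $B\le n\le T$.

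\section{An Approximation Scheme for Jobs of Arbitrary Length}
\label{sec:alg}

We begin with an outline of the algorithm and the structural fact on which it
rests. We then explain how partial solutions are compared, and give the
pseudo-code and its analysis.

Say that job $j$ \emph{spans} an interval $I$ if $I\subseteq W_j$. For each $I$
the algorithm keeps a family of candidate sets of active slots in $I$. It forms
new candidates by joining candidates for adjacent subintervals, and then discards
most of them. To decide which to keep, it tries a list of guesses for the work
done in $I$ on the jobs that do not span $I$. For each guess it keeps only
candidates that differ noticeably in the room they leave for spanning jobs. The
following proposition, proved in Section~\ref{sec:structure}, supplies the
guesses.

\begin{proposition}\label{prop:structure}
In time $T^{O(k^{13})}$ we can compute a list $\cL(I)$ of demand vectors for each
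interval $I\subseteq[1,T]$, with the following property. There exist a set $A$ of
at most $(1+2/k)\OPT$ slots, a fractional schedule $y$ for $\ell$ on $A$, and a
rooted tree whose nodes are intervals, such that:
\begin{enumerate}
\item[(i)] The root is $[1,T]$, and each internal node is partitioned by its two
or three children. The height is at most $H$, and there are at most $2|A|/k$
internal nodes.
\item[(ii)] Call a leaf $v$ \emph{exceptional} if $v\not\subseteq A$ and
$|A\cap v|>2k$. The exceptional leaves together contain at most $18|A|/k$ slots
of $A$.
\item[(iii)] For a node $v$, let $q^v_j=0$ if $j$ spans $v$, and $q^v_j=y_j(v)$
otherwise. Then $q^v\in\cL(v)$.
\end{enumerate}
\end{proposition}

Only the lists are used by the algorithm. The set $A$, the schedule $y$ and the
tree are used in the analysis.

\subsection{Profiles and Signatures}

Fix an interval $I$ and a demand vector $q$, and let $X\subseteq I$ support $q$.
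With $\Phi$ as in \eqref{eq:cut}, the \emph{profile} of $X$ is the function
\[
g_X(b)=\min_{S\subseteq X}\bigl\{B|S|-\Phi(S)+b\,|X\setminus S|\bigr\},
\qquad b\ge0 .
\]
It is concave, its slopes lie in $[0,|X|]$, and $g_X(0)=0$. For $b\ge B$ the
minimum is attained at $S=X$, so $g_X$ is constant there.

Suppose we add jobs that span $I$, with demands $p_1,p_2,\dots$. This adds
$\sum_i(p_i-|X\setminus S|)^+$ to the left side of \eqref{eq:cut}. A sum of
positive parts is the largest sum over a subset of the terms, so we have:

\begin{quote}
$(*)$ \ $X$ supports $q$ together with the added jobs if and only if, for every
integer $b\ge1$, any $b$ of the added jobs have total demand at most $g_X(b)$.
\end{quote}

By concavity, $b$ demands equal to $g_X(b)/b$ pass this test. So for integer $b$,
$g_X(b)$ is the largest total demand of $b$ spanning jobs that can be added. In
particular it can be computed by linear programming. It also follows that adding
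a slot of $I$ to $X$ raises $g_X(b)$ by at least $\min\{b,B\}$, since the added
jobs can have the new slot to themselves.

We now round the profile. Let
\[
e=e(X)=1+\lfloor|X|/(kH)\rfloor .
\]
For $x=1,2,\dots$, let $b_x$ be the number of integers $b\ge1$ with
$g_X(b)-g_X(b-1)\ge xe$. Each $b_x$ is at most $B$, and at most $kH$ of them are
nonzero. The increments of $g_X$ are nonincreasing, so rounding each one down to
a multiple of $e$ shows that, for integer $b$,
\begin{equation}\label{eq:round}
0\le g_X(b)-e\sum_x\min\{b_x,b\}\le eb .
\end{equation}
For $a=0,\dots,h$, let $w_a$ be the number of $x$ with $b_x\in[2^a,2^{a+1})$. If
$w_a>0$, divide this range into $w_a$ equal half-open parts and count the values
$b_x$ in each part. The \emph{signature} of $X$ consists of the numbers $w_a$ and
these counts. Thus a range is recorded more precisely when more values fall in it.

Let $\pad(X,a)$ be $X$ together with any $a$ further slots of $I$, or $I$ itself
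if fewer than $a$ remain.

\begin{lemma}\label{lem:sig}
There are $T^{O(k)}$ possible signatures. Suppose $X,X'\subseteq I$ both support
$q$ and have the same size and signature. If $X$ supports $q$ together with some
added jobs that span $I$, then so does $\pad(X',3e(X'))$.
\end{lemma}

\begin{proof}
The sequence $(w_a)$ has $H$ terms with sum at most $kH$, so there are at most
$2^{(k+1)H}$ choices for it. The counts in range $a$ can be chosen in at most
$4^{w_a}$ ways. This gives at most $2^{(3k+1)H}=T^{O(k)}$ signatures.

The sets $X$ and $X'$ have the same $e$. Pair their nonzero values $b_x$ so that
paired values lie in the same part, and compare the two sums
$\sum_x\min\{b_x,b\}$. A range with $2^a>b$ contributes equally to both. A range
with $2^a\le b$ has $w_a$ pairs, each differing by at most $2^a/w_a$. So the sums
differ by at most $\sum_{2^a\le b}2^a\le2b$, and \eqref{eq:round} gives
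$g_X(b)\le g_{X'}(b)+3eb$.

Let $X''=\pad(X',3e)$. If $X''=I$ it contains $X$ and we are done. Otherwise it
has $3e$ new slots, so $g_{X''}(b)\ge g_{X'}(b)+3eb\ge g_X(b)$ for integers
$b\le B$. Both profiles are constant from $B$ on, so $(*)$ completes the proof.
\end{proof}

\subsection{Formal Algorithm Description}

Algorithm~\ref{alg:main} computes the family $\cF(I)$ of candidates for each
interval $I$.

\begin{algorithm}[ht]
compute the lists $\cL(I)$ of Proposition~\ref{prop:structure}\;
\ForEach{interval $I\subseteq[1,T]$, in order of increasing length}{
  $\cF(I)\leftarrow\{I\}\cup\{X\subseteq I:|X|\le2k\}$\;
  $\mathcal U\leftarrow$ all sets $\bigcup_i X_i$, where $I$ is partitioned into
  two or three intervals $I_i$ and $X_i\in\cF(I_i)$\;
  \ForEach{$q\in\cL(I)$ that is supported by $I$}{
    find a minimal $X\subseteq I$ supporting $q$, and add $\pad(X,a)$ to $\cF(I)$
    for $a=0,\dots,T$\;
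    among the sets in $\mathcal U$ that support $q$, select one for each size and
    signature that occurs\;
    add $\pad(X',3e(X'))$ to $\cF(I)$ for each selected set $X'$\;
  }
}
\Return an integral schedule on a smallest set in $\cF([1,T])$ that supports
$\ell$\;
\caption{Approximation Scheme for Active Time}
\label{alg:main}
\end{algorithm}

\subsection{Analysis of the Algorithm}

\begin{theorem}\label{thm:ptas}
For every $0<\eps\le1/2$, a schedule with at most $(1+\eps)\OPT$ active slots can
be found in time $(n/\eps)^{O(\eps^{-13})}$ plus a polynomial in the length of the
input.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:horizon} and then, if necessary, Algorithm~\ref{alg:main}.
By Lemma~\ref{lem:sig}, each $q\in\cL(I)$ contributes $T^{O(k)}$ sets to $\cF(I)$,
however large $\mathcal U$ is. So every family $\cF(I)$, and hence every
$\mathcal U$, has size $T^{O(k^{13})}$. Testing support, finding a minimal set and
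computing a signature take polynomial time. Since $T=O(n^2k)$, the time bound
follows.

Take $A$, $y$ and the tree from Proposition~\ref{prop:structure}. Say that
$X\subseteq v$ \emph{serves} node $v$ if it supports the vector $(y_j(v))_j$. This
vector consists of $q^v$ and the demands of the jobs spanning $v$. Working upward,
we find for each node a set $X_v\in\cF(v)$ that serves it.

Let $v$ be a leaf. If it is not exceptional, $A\cap v$ belongs to $\cF(v)$ and we
take $X_v=A\cap v$. If it is exceptional, let $X$ be the minimal set found for
$q^v$, and take $X_v=\pad(X,|A\cap v|)$. If $X_v=v$, it contains $A\cap v$.
Otherwise its new slots can copy what $y$ does for the spanning jobs in $A\cap v$.
In both cases $X_v$ serves $v$, and $|X_v|\le7|A\cap v|$ by
Lemma~\ref{lem:minimal}. By (ii), the sets at the leaves have total size at most
$(1+108/k)|A|$.

Let $v$ be an internal node, and let $X$ be the union of the sets chosen for its
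children. Then $X$ serves $v$ and belongs to $\mathcal U$. When the algorithm
considers $q^v$, it selects a set $X'$ with the size and signature of $X$. By
Lemma~\ref{lem:sig}, $X_v=\pad(X',3e(X'))$ serves $v$, and
\[
|X_v|\le\Bigl(1+\frac3{kH}\Bigr)|X|+3 .
\]

The set at the root supports $\ell$. By (i), its size is at most
\[
\Bigl(1+\frac3{kH}\Bigr)^{H}\Bigl(1+\frac{108}k+\frac6k\Bigr)|A|
\le\exp(119/k)\,\OPT\le(1+\eps)\OPT .\qedhere
\]
\end{proof}

\section{Near-Optimal Schedules with Short Descriptions}
\label{sec:structure}

This section proves Proposition~\ref{prop:structure}. We add a few spare slots to
an optimal solution and divide time only at places that have enough spare slots
around them. We then group similar jobs into classes, and use the spare slots to
make all jobs of a class behave alike. The constants are
\[
\eta=1/k^2,\qquad \sigma=\eta/100,\qquad \delta=\sigma^2,\qquad
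D=10/\delta,\qquad Q=12D^2/\eta .
\]
Note that $1/\delta$, $D$ and $Q$ are integers, and $D=O(k^4)$.

\subsection{Spare Slots}

Fix an optimal schedule $y^*$, with active set $O$. Start with $A=O$, and visit
every $k$th slot of $O$ in turn. At each visit, add to $A$ the nearest slot on the
left and the nearest slot on the right that are not yet in $A$, whenever they
exist in $[1,T]$. The added slots are the \emph{spare} slots, $N=A\setminus O$.
Clearly $|N|\le2\,\OPT/k$.

If an interval $I$ contains a slot $t\notin A$, every visited slot in $I$ added a
spare slot between itself and $t$. Hence
\begin{equation}\label{eq:spare}
|N\cap I|\ge\lfloor|O\cap I|/k\rfloor
\qquad\text{for every interval }I\not\subseteq A .
\end{equation}
Write $m=|A|$ and $\mu(X)=|A\cap X|$. The \emph{rank} of a slot $t\in A$ is
$\mu([1,t])$.

\subsection{Rulers}

We will classify jobs by the ranks at which their windows begin and end. The
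algorithm does not know $A$, so it has to guess these ranks. It could guess the
slots whose ranks lie at geometrically increasing distances from that of a given
slot, but this takes on the order of $\log^2T$ bits. We show that for most slots
$O(\log T)$ bits are enough.

Define $o_0=0$ and $o_{s+1}=o_s+1+\lfloor\delta o_s/3\rfloor$. Define
$\lambda_0=0$ and $\lambda_{s+1}=o_s+1$. A \emph{ruler} for a slot $z$ is a pair
$(x,\Lambda)$, where $x\in[1,T]$ is an integer and $\Lambda$ is a set of slots
called \emph{marks}. Suppose an interval $I\ni z$ contains $a$ marks to the left
of $z$ and $b$ marks to the right. The \emph{reading} of the ruler on $I$ is the
range of integers $[x-\lambda_a,x+\lambda_b]$. For $z\in A$, the ruler is
\emph{accurate} if $x$ is the rank of $z$ and, for every interval $I\ni z$, the
reading consists of ranks of slots in $A\cap I$ and has at least
$(1-\delta)\mu(I)$ elements.

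\begin{lemma}\label{lem:ruler}
In time $T^{O(k^6)}$, and without knowing $A$, we can compute a list $\mathcal R$
that contains an accurate ruler for all but at most $\eta m$ slots of $A$.
\end{lemma}

\begin{proof}
Repeatedly halving $[1,T]$ gives the binary tree of \emph{dyadic} intervals, which
has $H$ levels. Let $z\in A$ have rank $x$. For each $s\ge0$ with $x+o_{s+1}\le m$,
form the \emph{group} $G_s$ of slots with ranks in $(x+o_s,x+o_{s+1}]$. Form groups
to the left of $z$ symmetrically. Each group $G$ gets one mark. Take the smallest
dyadic interval containing $G$, and mark the last slot of its left half, or its
only slot if it is a singleton. The mark lies in $[\min G,\max G]$.

We check that this ruler is accurate on the right of $z$; the left is symmetric.
Let $I$ contain $c$ slots of $A$ and $b$ marks to the right of $z$. If $b=0$ then
$c=0$, because $G_0$, if it exists, is a single marked slot. If $b=s+1$, then $I$
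contains the first slot of $G_s$, while $G_{s+1}$ either does not exist or is not
contained in $I$. So $o_s+1\le c\le o_{s+2}-1$. Using $o_{s+1}\le2o_s+1$,
\[
0\le c-\lambda_b\le o_{s+2}-o_s-2\le\delta(o_s+o_{s+1})/3\le\delta c ,
\]
as required.

Let $V(z)$ be the set of dyadic intervals that contain a group of $z$. It is
closed under taking parents. If $u\in V(z)$ contains a group of index $s$, then
$\mu(u)>\delta o_s/3$, so $o_s+1\le3\mu(u)/\delta$. Thus the rank of $z$ is within
$3\mu(u)/\delta$ of the rank of a slot in $A\cap u$. It follows that a given $u$
belongs to $V(z)$ for at most $7\mu(u)/\delta$ slots $z$, and
\[
\sum_{z\in A}|V(z)|\le\frac7\delta\sum_u\mu(u)=\frac{7mH}\delta .
\]
So all but at most $\eta m$ slots have $|V(z)|\le7H/(\delta\eta)$. The marks of
such a slot can be encoded by listing $V(z)$ in preorder with three bits per node.
Two bits say which children are present, and one says whether the node supplies a
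mark. Let $\mathcal R$ consist of all pairs $(x,\Lambda)$ in which $\Lambda$ has an
encoding of at most $21H/(\delta\eta)=O(k^6H)$ bits.
\end{proof}

\subsection{Breakpoints and the Tree}

A \emph{breakpoint} is a spare slot $z$ that has an accurate ruler in $\mathcal R$
and satisfies
\begin{equation}\label{eq:dense}
|N\cap I|\ge\eta\,\mu(I)\qquad\text{for every interval }I\ni z .
\end{equation}
Let $Z$ be the set of breakpoints, and fix an accurate ruler in $\mathcal R$ for
each. By Lemma~\ref{lem:cover}, the intervals with $|N\cap I|<\eta\,\mu(I)$
together contain at most $2\eta m$ spare slots. With Lemma~\ref{lem:ruler} this
gives $|N\setminus Z|\le3\eta m$.

For $0\le i\le h$, an \emph{$i$-cell} consists of the slots of $A$ whose ranks lie
in a range $(x2^i,(x+1)2^i]$, with $x$ an integer. Let $Z_i$ contain the first and
the last breakpoint of each $i$-cell that has one, and let $Z_H=\emptyset$. Then
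$Z=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_H$. The \emph{level} of a breakpoint
is the largest $i$ for which it lies in $Z_i$. An \emph{$i$-block} is an interval
$(z,z']$, where $z<z'$ are consecutive elements of $Z_i\cup\{0,T\}$. The nodes of
our tree are the distinct intervals that occur as blocks, ordered by inclusion.
Its leaves are the $0$-blocks.

\begin{lemma}\label{lem:tree}
If $i\le h$ and the $i$-block $(z,z']$ is not a leaf, then $z$ and $z'$ are the
first and last breakpoints of one $i$-cell. The tree satisfies parts (i) and (ii)
of Proposition~\ref{prop:structure}.
\end{lemma}

\begin{proof}
Such a block has a breakpoint strictly between $z$ and $z'$. This breakpoint is
not in $Z_i$, so it lies strictly between the first and last breakpoints of its
$i$-cell. Those two are consecutive in $Z_i$, so they are $z$ and $z'$.

For $i\ge1$, an $i$-cell contains at most four points of $Z_{i-1}$. So an $i$-block
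consists of at most three $(i-1)$-blocks. This also holds for $i=H$, since
$|Z_h|\le2$. There are at most $|Z|+1$ leaves, and hence at most
$|Z|\le2m/k$ internal nodes. This proves (i).

Let $v$ be an exceptional leaf containing $x$ slots of $N\setminus Z$. A leaf
contains at most one breakpoint, so $|N\cap v|\le x+1$, and \eqref{eq:spare} gives
$|O\cap v|\le k(x+2)-1$. Since $\mu(v)>2k$ we must have $x\ge1$, and then
$\mu(v)\le(k+1)(x+2)\le6kx$. Summing over the exceptional leaves gives at most
$6k\cdot3\eta m=18m/k$. This proves (ii).
\end{proof}

\subsection{Classes of Jobs}

A job is \emph{flexible} if its window contains a breakpoint. All other jobs stay
where $y^*$ puts them. Let $j$ be flexible and put $m_j=\mu(W_j)$. Then
$\ell_j\le m_j$, and $|N\cap W_j|\ge\eta m_j$ by \eqref{eq:dense}.

The \emph{anchor} of $j$ is the breakpoint of highest level in $W_j$, the leftmost
in case of a tie. Let $R_j$ be the reading of the anchor's ruler on $W_j$. We make
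three definitions.
\begin{itemize}
\item The \emph{scale} of $j$ is the largest $i\ge0$ with
$2^i\le\max\{1,\delta|R_j|\}$. It is at most $h$.
\item The \emph{core} $C_j\subseteq A\cap W_j$ is the union of the $i$-cells whose
whole range $(x2^i,(x+1)2^i]$ lies in $R_j$.
\item The \emph{rounded length} is $\hat\ell_j=2^i\lceil\ell_j/2^i\rceil$.
\end{itemize}
The \emph{class} of $j$ consists of its scale, the range of ranks of its core, and
its rounded length. It can be computed from $R_j$ and $\ell_j$ alone.

We have $2^i-1\le\delta m_j$ and $2^{i+1}>\delta|R_j|\ge\delta m_j/2$. The core
omits at most $2^i-1$ ranks at each end of $R_j$. Therefore
\begin{equation}\label{eq:class}
|C_j|\ge(1-3\delta)m_j,\qquad
\ell_j\le\hat\ell_j\le\ell_j+\delta m_j,\qquad
m_j\le4\cdot2^i/\delta .
\end{equation}
The last inequality gives two further properties.

\begin{quote}
P1: If $j$ has scale at most $L$, where $L\le h$, then $W_j$ contains fewer than
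$D$ points of $Z_L$, and so meets at most $D$ of the $L$-blocks.

P2: The jobs of scale $i$ whose windows contain a given breakpoint $z$ have their
classes in a list of at most $D^3$ classes, determined by $i$ and the rank of $z$.
\end{quote}

For P1, the window meets at most $4/\delta+1$ of the $L$-cells, and each has at most
two points of $Z_L$. For P2, the core has ranks $(x2^i,x'2^i]$, where $x2^i$ and
$x'2^i$ are within $4\cdot2^i/\delta$ of the rank of $z$. Also
$\hat\ell_j/2^i\le4/\delta$. So each of $x$, $x'$ and $\hat\ell_j$ has at most $D$
possible values.

\subsection{Rescheduling the Flexible Jobs}

We change $y^*$ in two steps, each using half of every spare slot. The first step
moves each flexible job into its core. It also limits the job's rate, so that the
jobs of a class can later be averaged without any rate exceeding $1$. Let
$\nu_t=1$ for $t\in O$, $\nu_t=1/2$ for $t\in N$ and $\nu_t=0$ otherwise, and write
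$\nu(X)=\sum_{t\in X}\nu_t$.

\begin{lemma}\label{lem:smooth}
There is a fractional schedule $y'$ for $\ell$ on $A$ in which slot $t$ has load at
most $\nu_tB$, and each flexible job $j$ runs only in $C_j$, with
$y'_{jt}\le\nu_t\ell_j/\hat\ell_j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flow} to the flexible jobs, with the stated rate limits. Give
each slot of $O$ the capacity that flexible jobs use there in $y^*$, and give each
spare slot capacity $B/2$. Fix $S\subseteq A$. The term of job $j$ is
\[
\phi_j=\frac{\ell_j}{\hat\ell_j}\bigl(\hat\ell_j-\nu(C_j\setminus S)\bigr)^+
\le\ell_j ,
\]
and we must show that $\sum_j(\phi_j-y^*_j(S))\le B|N\cap S|/2$. Call
$\phi_j-y^*_j(S)$ the \emph{excess} of $j$, and call $j$ \emph{critical} if its
excess is positive. For a critical job, \eqref{eq:class} and the inequality
$\ell_j\le y^*_j(S)+|(O\cap W_j)\setminus S|$ give
\begin{equation}\label{eq:critical}
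y^*_j(S)<\phi_j\le\ell_j+4\delta m_j-\nu(W_j\setminus S)
\le y^*_j(S)+4\delta m_j-\tfrac12|(N\cap W_j)\setminus S| .
\end{equation}
So fewer than $8\delta m_j$ spare slots of $W_j$ lie outside $S$, and
$|N\cap S\cap W_j|\ge(\eta-8\delta)m_j\ge\eta m_j/2$. By Lemma~\ref{lem:cover}, the
union $U$ of the windows of the critical jobs satisfies
\[
\mu(U)\le(4/\eta)\,|N\cap S| .
\]
We bound the excess separately for two kinds of critical job.

\medskip\noindent{\em Case 1: $\ell_j\ge\sigma m_j$.}
By \eqref{eq:critical} the excess is at most $4\delta m_j\le4\sigma\ell_j$. These
jobs have total length at most $B\mu(U)$, since $y^*$ schedules them in $O\cap U$.
Their total excess is thus at most $4\sigma B\mu(U)$.

\medskip\noindent{\em Case 2: $\ell_j<\sigma m_j$.}
Now \eqref{eq:critical} gives
\[
\mu(W_j\setminus S)\le2\nu(W_j\setminus S)<2\ell_j+8\delta m_j\le4\sigma m_j .
\]
By Lemma~\ref{lem:cover}, the union $U'\subseteq U$ of these windows has
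$\mu(U'\setminus S)\le8\sigma\mu(U)$. The excess of $j$ is at most
$\ell_j-y^*_j(S)=y^*_j(U'\setminus S)$. So the total excess of these jobs is at
most $8\sigma B\mu(U)$.

\medskip
Altogether the excess is at most
$12\sigma B\mu(U)\le(48\sigma/\eta)B|N\cap S|\le B|N\cap S|/2$.
\end{proof}

\begin{lemma}\label{lem:grid}
There is a fractional schedule $y$ for $\ell$ on $A$ in which each flexible job
runs only in its core, and the following holds. If $j$ has scale $i$ and $u$ is an
$i$-block, then $y_j(u)/\ell_j$ is a multiple of $1/Q$ that depends only on $u$ and
the class of $j$.
\end{lemma}

\begin{proof}
Start from $y'$. For each class put $f(t)=\sum_j y'_{jt}\big/\sum_j\ell_j$, with
both sums over the jobs of the class, and run each of these jobs at rate
$\ell_jf(t)$ in slot $t$. No load changes. The jobs of a class have the same core
and rounded length, so $f$ vanishes outside the core, and
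$\ell_jf(t)\le\nu_t\ell_j/\hat\ell_j\le\nu_t$.

Let the class have scale $i$. On each $i$-block, scale $f$ down so that its sum over
the block is rounded down to a multiple of $1/Q$. Originally $f$ summed to $1$. So
each job $j$ of the class loses the same fraction $\gamma_j$ of its length, and
$\gamma_j$ is a multiple of $1/Q$. By P1, $\gamma_j\le\gamma:=D/Q$.

We return all the lost work of a class to a single $i$-block, namely one that
contains the most spare slots of the core. For each job $j$ of the class, let $E_j$
be the set of spare slots of the core in that block. By \eqref{eq:class} and P1,
\[
|E_j|\ge(\eta-3\delta)m_j/D\ge\eta m_j/(2D)=6\gamma m_j .
\]
Apply Lemma~\ref{lem:flow} on $N$ to all flexible jobs at once, with demands
$\gamma_j\ell_j$, capacities $B/2$, and rate limit $1/2$ on $E_j$ and $0$ elsewhere.
Fix $S\subseteq N$. If job $j$ has a positive term, then
$|E_j\setminus S|<2\gamma\ell_j\le2\gamma m_j$, and so
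$|S\cap W_j|\ge4\gamma m_j$. By Lemma~\ref{lem:cover}, the union $U$ of the windows
of these jobs has $\mu(U)\le|S|/(2\gamma)$. Their total length is at most
$B\mu(U)$, so their terms add up to at most $\gamma B\mu(U)\le B|S|/2$.

Hence the lost work can be placed. Before this step, each spare slot had load at
most $B/2$ and ran each job at rate at most $1/2$. So the result is a fractional
schedule, and it has the required form.
\end{proof}

\subsection{Computing the Lists}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We use the set $A$, the tree of Lemma~\ref{lem:tree} and the schedule $y$ of
Lemma~\ref{lem:grid}. It remains to construct lists satisfying (iii). We do this by
giving a short description from which $q^v$ can be recovered.

Let $v=(z,z']$ be a node, and let $L$ be the largest index for which $v$ is an
$L$-block. If $j$ spans $v$ or $W_j$ misses $v$, then $q^v_j=0$. If $W_j$ is a proper
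subset of $v$, then $q^v_j=\ell_j$. Say that the remaining jobs \emph{straddle} $v$.
No job straddles the root, so assume $L\le h$. The window of a straddling job
contains a point of $\{z,z'\}\cap Z_L$. In particular the job is flexible. Let $i$
be its scale.

\medskip\noindent{\em Case 1: $i\le L$.}
Then $v$ is a union of $i$-blocks. By Lemma~\ref{lem:grid}, $q^v_j/\ell_j$ is one of
$0,1/Q,\dots,1$ and is determined by the class of $j$.

\medskip\noindent{\em Case 2: $i>L$.}
The $i$-block containing $v$ is larger than $v$, so it is not a leaf. By
Lemma~\ref{lem:tree}, $v$ lies between two slots of a single $i$-cell, and this cell
contains $A\cap v$. If the cell were part of $C_j$, then $j$ would span $v$. So it is
disjoint from $C_j$, and $q^v_j=0$.

\medskip
Let $Y$ consist of the $D$ largest points of $Z_L$ that are at most $z$ and the $D$
smallest that are at least $z'$. If a side has fewer than $D$ points, take them all.
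The \emph{description} of $v$ consists of:
\begin{enumerate}
\item[(a)] the index $L$ and the set $Y$, with the level and the ruler of each point
of $Y$;
\item[(b)] a table of the fractions in Case 1, with an entry for each class listed in
P2, for each scale $i\le L$ and each point of $\{z,z'\}\cap Y$. Unused entries are
zero.
\end{enumerate}
The ranks needed to index the table are part of the rulers in (a).

We recover $q^v_j$ for a straddling job as follows. If $W_j$ contains at least $D$
points of $Y$, its scale exceeds $L$ by P1, so $q^v_j=0$. Otherwise $W_j$ contains no
point of $Z_L\setminus Y$, because an interval that reaches from $z$ or $z'$ to such a
point contains $D$ points of $Y$. The anchor of $j$ has level at least $L$, so it lies
in $Y$ and can be identified from (a). Its ruler gives $R_j$, and hence the class of
$j$. If the scale exceeds $L$ then $q^v_j=0$. Otherwise we find $q^v_j/\ell_j$ in the
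table.

By Lemma~\ref{lem:ruler} there are $T^{O(Dk^6)}=T^{O(k^{10})}$ possibilities for (a).
For each there are at most $(Q+1)^{2HD^3}=T^{O(k^{12}\log k)}$ tables. To compute
$\cL(I)$, enumerate all possible descriptions and run the recovery procedure on each
with $v=I$, discarding those on which it is undefined. The procedure uses only the
input and the description. The total time is $T^{O(k^{13})}$, and $q^v\in\cL(v)$ for
every node $v$.
\end{proof}

\section{Proof of $W[1]$-hardness}
\label{sec:hard}

This section shows that the exponent in Theorem~\ref{thm:ptas} has to grow as $\eps$
decreases. We reduce from the problem of deciding whether a graph $G$ has a clique
on $\kappa$ vertices. This problem is $W[1]$-hard with parameter $\kappa$ \cite{DF}.
Under ETH it cannot be solved in time $f(\kappa)|G|^{o(\kappa)}$ for any computable
$f$ \cite{CHKX}.

\begin{theorem}\label{thm:hard}
Given $G$ and $\kappa$, we can construct in polynomial time an active time instance,
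with all numbers in unary, and an integer $K=O(\kappa^4)$, such that $G$ has a
$\kappa$-clique if and only if there is a schedule with at most $K$ active slots.
Hence the active time problem is $W[1]$-hard with parameter $K$.
\end{theorem}

\begin{proof}
We first write the clique problem as a system of inequalities. Assume that $G$ has
an edge and at least $\kappa\ge2$ vertices. By adding isolated vertices or repeating
edges, number both the vertices and the edges $1,\dots,M$. Let edge $\xi$ have ends
$\alpha(\xi)<\alpha'(\xi)$. Take variables $x_a$ for $1\le a\le\kappa$ and $x_{ab}$
for $1\le a<b\le\kappa$, all ranging over $\{1,\dots,M\}$. The equations
$x_a=\alpha(x_{ab})$ and $x_b=\alpha'(x_{ab})$ are solvable exactly when $G$ has a
$\kappa$-clique. Write them as $r=O(\kappa^2)$ inequalities, numbered $1,\dots,r$.

Next add one dummy variable for each variable, and rename all the variables
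$x_1,\dots,x_p$, where $p=O(\kappa^2)$. The dummy for $x$ can take the value $M+1-x$,
so we may also require that $\sum_a x_a=\Sigma:=p(M+1)/2$. Let inequality $0$ be
$\sum_a x_a\le\Sigma$ and inequality $r+1$ be $\sum_a x_a\ge\Sigma$. The system now
has the form
\begin{equation}\label{eq:system}
\sum_{a=1}^p f_{ca}(x_a)\le0,\qquad c=0,\dots,r+1,
\end{equation}
where the functions $f_{ca}$ have polynomially bounded integer values. They are
increasing for $c=0$ and decreasing for $c=r+1$.

\medskip\noindent{\em The slots.}
From left to right, lay out probe $0$, layer $0$, probe $1$, layer $1$, \dots, layer
$r$, probe $r+1$. A \emph{probe} is a single slot. A \emph{layer} consists of $p$
\emph{zones}, one per variable, and a zone has $M$ slots, at positions $1,\dots,M$.
Let $K=p(r+1)+r+2$. Each zone will be the window of one unit job, and each probe the
window of at least one. So a schedule with at most $K$ active slots activates every
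probe and exactly one slot per zone. Let $x_a^c$ be the active position in zone $a$
of layer $c$.

\medskip\noindent{\em The links.}
A \emph{link} between two slots, in different zones or probes, is a job whose window
extends from one to the other inclusive. Its length is one more than the number of
zones and probes lying strictly between those of its two ends. For each variable $a$
and each $\xi=2,\dots,M$ we create the following links.
\begin{itemize}
\item For $c=1,\dots,r$, one \emph{copy link} from position $\xi$ of zone $a$ in layer
$c-1$ to position $\xi-1$ of zone $a$ in layer $c$.
\item For $c=0,\dots,r+1$, let $\Delta=f_{ca}(\xi)-f_{ca}(\xi-1)$. If $\Delta>0$,
create $\Delta$ \emph{test links} from probe $c$ to position $\xi-1$ of zone $a$ in
layer $c$. If $\Delta<0$, create $|\Delta|$ test links from position $\xi$ of zone $a$
in layer $c-1$ to probe $c$.
\end{itemize}
By monotonicity, probes $0$ and $r+1$ refer only to layers $0$ and $r$, respectively.

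A copy link has enough active slots in its window exactly when $x_a^{c-1}\ge\xi$ or
$x_a^c\le\xi-1$. So the copy links force $x_a^c\le x_a^{c-1}$. When equality holds,
exactly one of the two conditions is true, and the link runs in every active slot of
its window.

A test link meets only its own probe and always has enough active slots. If it extends
to the right of probe $c$, it is forced to use the probe exactly when $x_a^c\ge\xi$. If
it extends to the left, it is forced exactly when $x_a^{c-1}<\xi$. Suppose the layers
next to probe $c$ encode the same assignment $x$. Raising $x_a$ from $\xi-1$ to $\xi$
then changes the number of forced test links by $f_{ca}(\xi)-f_{ca}(\xi-1)$. So this
number equals
\[
\beta_c+\sum_a f_{ca}(x_a)
\]
for an easily computed integer $\beta_c$ that does not depend on $x$.

\medskip\noindent{\em The capacity.}
Let $\pi_c$ be the number of copy links whose windows contain probe $c$, so that
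$\pi_0=\pi_{r+1}=0$. Let $B$ be $1+\max_c|\beta_c|$ plus the total number of links. Give
probe $c$ exactly $B-\beta_c-\pi_c\ge1$ unit jobs. Then the capacity can be exceeded
only at probes, and probe $c$ has room for $\beta_c+\pi_c$ links.

\medskip
Given a solution of \eqref{eq:system}, encode it in every layer, and run a test link at
its probe only when it is forced. This is a schedule with $K$ active slots. Conversely,
take a schedule with at most $K$ active slots. The two outer probes and the copy links
give
\[
\Sigma\le\sum_a x_a^r\le\dots\le\sum_a x_a^0\le\Sigma .
\]
Since $x_a^c\le x_a^{c-1}$ for all $a$ and $c$, all layers encode the same assignment.
So all $\pi_c$ copy links over probe $c$ use it, and at most $\beta_c$ test links are
forced there. The assignment therefore satisfies \eqref{eq:system}.
\end{proof}

\begin{corollary}
Let $s$ be the length of the input and $f$ any computable function. No approximation
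scheme for the active time problem runs in time $f(\eps)s^{O(1)}$ unless $FPT=W[1]$.
None runs in time $f(\eps)s^{o(\eps^{-1/4})}$ unless ETH fails.
\end{corollary}

\begin{proof}
Construct the instance of Theorem~\ref{thm:hard}, and answer no if it is infeasible.
Otherwise run the scheme with $\eps=1/(K+1)$. It uses at most $K$ active slots exactly
when $\OPT\le K$. Since $s$ is polynomial in $|G|$ and $\eps^{-1/4}=O(\kappa)$, both
claims follow from the hardness of the clique problem.
\end{proof}

\section{Conclusion}

We have shown that active time can be approximated within any factor $1+\eps$ in
polynomial time, for jobs of arbitrary length with release times and deadlines. Under
ETH the exponent of the running time must be polynomial in $1/\eps$. The scheme is far
from practical, and a large gap remains between the exponents $\eps^{-1/4}$ and
$\eps^{-13}$. A simple and fast algorithm with ratio below $2$ would still be of
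interest.

Our reduction, like that of \cite{SP}, uses a capacity that grows with the input. It
does not settle their question of whether the problem with single windows is
$NP$-hard for some fixed $B\ge3$.

\end{document}
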